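# Twisted Quartics and the Complete Tate Tree for Elliptic Fibrations with an Extra Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abelian gauge factors in F-theory come from extra rational sections. Their Tate forms have been derived from a quartic in $\mathbb P^{(1,1,2)}$, in an algorithm whose non-canonical branches were left unfinished and whose starting point is now known not to be general. We show that every elliptic fibration with an extra section is birational to a minimal quartic twisted by a rank two sheaf. Locally it reduces to the quartic in $\mathbb P^{(1,1,2)}$ precisely when the section has degree at most two, in absolute value, on every root at every codimension two point. We compute the length of the obstruction exactly in terms of the matter charges. This determines all branches of the Tate tree, for all Kodaira fibers, and reveals non-canonical forms for $IV^*$ and $III^*$. Over $\mathbb P^2$ it rules out the two $U(1)$ spectra left open by Morrison and Park. Over $\mathbb P^1\times\mathbb P^1$ we construct a $U(1)$ model with charges one and two that has no global quartic form. It is a counterexample to the automatic enhancement conjecture.

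## 1 Introduction

Tate forms display the gauge algebra and matter of an F-theory compactification in the coefficients of an equation. The aim of this paper is to determine the full scope of such forms in the presence of one extra section.

Küntzler and Schäfer-Nameki [1] ran Tate's algorithm on the Morrison–Park quartic in $\mathbb P^{(1,1,2)}$ [2]. They obtained a canonical form, specified by vanishing orders, for each Kodaira fiber and each position of the two sections. They also found non-canonical forms, in which the coefficients obey relations. The multiply non-canonical branches were solved only in examples, and no non-canonical forms were found for the exceptional fibers.

The starting point has since turned out to be incomplete. There are models with singlets of charge three and four [3, 4], which take Morrison–Park form only after a non-minimal transformation [5]. Raghuram [4] traced this to a failure of unique factorization on the divisor where the two sections meet. Charges of $SU(5)$ matter were constrained in [6] for smooth sections, and [7] proposed a relation between charges and orders of vanishing of the section. These works do not decide which fibrations admit the quartic form. Even for a single $U(1)$ with charges one and two over $\mathbb P^2$, two anomaly-free spectra were left open in [2]. They were conjectured not to exist in [8].

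We replace the order-by-order solution of the discriminant by an invariant description. The quartic always exists if its two coordinates are allowed to span a rank two sheaf $V$. The obstruction to untwisting it is a codimension two scheme $Z$, together with an extension class. Our main result is a formula for the length of $Z$. It implies that one inequality describes every branch of the tree in $\mathbb P^{(1,1,2)}$, however non-canonical.

Several ingredients are taken from earlier work. Minimal binary quartics over a discrete valuation ring are treated in [9]. Double covers of non-split $\mathbb P^1$-bundles are used for genus one fibrations in [10]. The congruence in Proposition 2.3 is close to the analysis in [4, 5]. Describing matter by roots goes back to [11], and deforming a threefold singularity to conifolds in order to count is the method of [12].

Section 2 constructs the twisted quartic and attaches a weight to each codimension two point. The results are stated in section 3. Section 4 proves the length formula. Section 5 derives the leaves of the tree and the new non-canonical forms, and section 6 treats global obstructions. The appendix contains the computation at a conifold point.

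## 2 Elliptic fibrations with one extra section and twisted quartics

### 2.1 Quartic form

Let $B$ be a smooth complex variety or a germ, and let
$$\pi:W\to B,\qquad \hat y^2=\hat x^3+f\hat x+g,\qquad f\in H^0(4L),\quad g\in H^0(6L).$$
The Calabi–Yau case is $L=-K_B$. We assume that the discriminant is not identically zero, and that $(f,g)$ does not vanish to orders $(4,6)$ in codimension one or two.

Let $P$ be a non-zero rational section. We write $\sigma_0$ for the zero section and $\sigma_1$ for the closure of $P$. By unique factorization,
$$\hat x_P=X/b^2,\qquad \hat y_P=Y/b^3,\qquad Y^2=X^3+fXb^4+gb^6,\tag{2.1}$$
with $b$ coprime to $X$ and $Y$. Put $D=\{b=0\}$. The section is holomorphic exactly away from $X=b=0$.

A quartic $\sum a_ix^iw^{4-i}$ has the invariants
$$I=12a_4a_0-3a_3a_1+a_2^2,\qquad J=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_0a_3^2-2a_2^3 .$$
After completing the square, the hypersurface of [1, 2] reads
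$$y^2=b_0^2x^4+4\,(c_3x^3w+c_2x^2w^2+c_1xw^3+c_0w^4).\tag{2.2}$$
We say that $(W,P)$ has **quartic form** on an open set if there are regular $b_0\neq0$ and $c_i$ on it with $I=-48f$, $J=-1728g$ and
$$\hat x_P=\frac{c_3^2-\frac23b_0^2c_2}{b_0^2},\qquad \hat y_P=\frac{-c_3^3+b_0^2c_2c_3-\frac12b_0^4c_1}{b_0^3}.\tag{2.3}$$
Every model in the Tate tree of [1], canonical or not, is of this kind.

### 2.2 The twisted quartic

Set $V=\pi_*\mathcal O_W(\sigma_0+\sigma_1)$. Over the function field of $B$ it is spanned by the constant function, which we call $w$, and by
$$s=\frac{\hat y+\hat y_P}{\hat x-\hat x_P}.$$
The sheaf $V$ is reflexive, so it is a vector bundle when $B$ is a surface.

**Lemma 2.1.** *$V$ consists of the functions $(ubs+v)/b^2$ with $u,v$ regular and $uY\equiv vX \bmod b^2$. Taking $u$ gives an exact sequence*
$$0\to\mathcal O\xrightarrow{\,w\,}V\to \mathcal I_Z(D-L)\to0,\qquad \mathcal I_Z=(X,b^2):Y.\tag{2.4}$$
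*The scheme $Z$ is empty or of pure codimension two.*

*Proof.* Both descriptions give reflexive sheaves, so it suffices to work at the generic point of a prime divisor. If $b$ is a unit, then $s$ is regular and non-constant along the fiber, and $w,s$ is a basis.

Otherwise $X$ and $Y$ are units. Put $r=-Y/(bX)$. Then
$$\xi=(s-r)/b=-Y\hat x/X^2+O(b)$$
is regular and non-constant along the fiber, so $w,\xi$ is a basis. The description of $V$ follows from $(ubs+v)/b^2=u\xi+(v-uY/X)/b^2$.

If $u=0$, then $b^2\mid v$, which gives (2.4). Multiplication by $Y$ embeds $\mathcal O_Z$ in the unmixed ring $\mathcal O/(X,b^2)$, which gives purity. ∎

Where $V$ is locally free, $Z$ is the zero scheme of $w$.

**Lemma 2.2.** *The expression*
$$F=b^{-2}\left(s^4-6\hat x_Ps^2w^2-8\hat y_Psw^3-(3\hat x_P^2+4f)w^4\right)\tag{2.5}$$
*is a regular section of $\mathrm{Sym}^4V(4L-2D)$ wherever $V$ is locally free. It has $I=-48f$ and $J=-1728g$. The double cover $y^2=F$ of $\mathbb P(V)$ is birational to $W$, with the two sections lying over $w=0$.*

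*Proof.* On $W$, the bracket at $w=1$ equals $(2\hat x+\hat x_P-s^2)^2$. This gives the birational map. The bracket has invariants $-48f$ and $-1728g$ in the basis $s,w$. Passing to a basis of $V$ multiplies them by $b^4$ and $b^6$, which cancels the prefactor.

Regularity needs to be checked only at the generic points of $D$. Substitute $s=b\xi+rw$ and put $\delta=r^2-\hat x_P=fb^2/X+gb^4/X^2$. The coefficients of $\xi^4,\dots,w^4$ are
$$b^2,\qquad 4rb,\qquad 6\delta,\qquad 4r\delta/b,\qquad \delta^2/b^2+4g/X,$$
and all are regular. ∎

We call $(V,F,w)$ the **twisted quartic**.

**Proposition 2.3.** *On an open set the following are equivalent:*

1. *$(W,P)$ has quartic form.*
2. *$Y+cX\equiv0\bmod b^2$ for some section $c$ of $L+D$.*
3. *$Z$ is empty and (2.4) splits.*

*In this case there is a quartic form with $b_0=b$, $c_3=c$, in which $x,w$ is a basis of $V$.*

*Proof.* Given (2.3), write $b_0=db$ and $c_3=dc$ with $b,c$ coprime. Then $X=c^2-\frac23b^2c_2$ and $Y\equiv-c^3\bmod b^2$, which gives 2. Statements 2 and 3 both say that $V$ has a section with $u=1$. Given such a section, $x=(bs-c)/b^2$ and $w$ form a basis, and (2.5) becomes (2.2). ∎

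Thus the codimension one analysis of [1] applies to every fibration with an extra section. The local obstruction sits in codimension two.

**Lemma 2.4.** *Suppose $V$ is locally free. Let $B'\to B$ be a map from a smooth variety on which $b$ and the discriminant are not identically zero, and on which $X=b=0$ has codimension at least two. Then $V$, $w$ and $Z$ commute with this base change.*

*Proof.* By Lemma 2.1, $V$ is the kernel of $(Y,-X,b^2):\mathcal O^3\to\mathcal O$. This map is onto away from $X=b=0$, so there its kernel commutes with base change. Two reflexive sheaves that agree outside codimension two are equal. ∎

### 2.3 Weights in codimension two

Let $B$ be a surface and $p\in B$. In higher dimension we use a general surface transverse to a codimension two locus at a general point.

Choose coordinates $(z,t)$ such that the Weierstrass surface $W_0$ over $t=0$ is minimal, with non-zero discriminant. A general line through $p$ has this property. Over $p$, the surface $W_0$ has at most one singular point, of ADE type. Let $\Phi$ be its root system, with $\alpha^2=2$ for all roots, and let $\mathfrak h$ be the Cartan algebra.

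Add to $f$ and $g$ arbitrary polynomials in $z$ of a large fixed degree. Their coefficients and $t$ form a parameter space $T_0$, which is versal for the singularity. The theory of simultaneous resolution [13] provides a smooth finite cover $T\to T_0$ with a submersion $T\to\mathfrak h$. Let $\mathcal W\to\mathbb D\times T$ be the resulting family, where $\mathbb D$ is the $z$-disc. It has the following properties.

* The singularities of the surface $W_h$, $h\in T$, are given by the subsystem $\Phi_h$ of roots vanishing at $h$. Near a general point of $\alpha=0$, the family is $x_1x_2=x_3^2-\alpha^2$.
* The vanishing cycles of a smooth $W_h$ form the root lattice. Each Weyl chamber gives a simultaneous resolution $\mathcal X\to\mathcal W$, whose exceptional curves over $h$ represent the simple roots of $\Phi_h$.

Intersection with the vanishing cycles assigns to a divisor on $\mathcal W$ a *class* in the weight lattice, which does not depend on the chamber. We write $C_1,\dots,C_r$ for the exceptional curves in the central fiber and $C_0$ for the component meeting $\sigma_0$. The fiber class is $C_0+\theta$, with $\theta$ the highest root.

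After a base change $t=\tau^N$, the original fibration is the restriction of $\mathcal W$ to an arc $\gamma(\tau)$ in $T$. Put
$$m_\alpha=\tfrac1N\,\mathrm{ord}_\tau\,\alpha(\gamma)>0.$$
The roots vanishing identically on $\gamma$ form a subsystem $\Phi_G$, that of the codimension one Kodaira fibers through $p$. The other roots describe the matter at $p$ [11].

Fix a chamber and take the closure $\sigma_1$ in the smooth threefold $\mathcal X_\gamma$. The **weight** $\mu$ of $P$ at $p$ is defined by
$$\alpha(\mu)=\sigma_1\cdot\alpha .$$

On a general surface of the arc, a section meets one component of multiplicity one in each fiber. Hence $|\alpha(\mu)|\le1$ on $\Phi_G$. The projection $\omega$ of $\mu$ to the span of $\Phi_G$ is therefore zero or minuscule on each factor, and it records the separation of the sections. The Shioda map subtracts this projection. So a matter state of non-abelian weight $\lambda$ and $U(1)$ charge $q$ has
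$$\alpha(\mu)=q+(\lambda,\omega).\tag{2.6}$$
For a singlet, $\alpha(\mu)$ is the charge. We call $(\Phi,\Phi_G,\mu)$ a **leaf** of the Tate tree.

## 3 Summary of results

For an integer $m$ define
$$\nu(m)=\frac1{48}\begin{cases}m^2(m^2-4)&m\text{ even},\\ (m^2-1)(m^2-3)&m\text{ odd}.\end{cases}$$
It vanishes for $|m|\le2$ and is positive otherwise. Its first non-zero values are $\nu(3)=1$, $\nu(4)=4$ and $\nu(5)=11$.

**Theorem 1.** *At every point $p$ of a base surface,*
$$\operatorname{length}\mathcal O_{Z,p}=\sum_{\alpha>0,\ \alpha\notin\Phi_G}m_\alpha\,\nu\big(\alpha(\mu)\big).\tag{3.1}$$
*Over a base of any dimension, $(W,P)$ has quartic form near every point if and only if, at every codimension two locus,*
$$|\alpha(\mu)|\le2\quad\text{for all }\alpha\in\Phi.\tag{3.2}$$

No genericity is assumed. The theorem covers non-split fibers, singular or intersecting gauge divisors, and singularities without a crepant resolution.

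**Theorem 2.** *Let $\Phi$ be an irreducible ADE root system, $\Phi_G$ its intersection with a linear subspace, and $\mu$ a weight with $|\alpha(\mu)|\le1$ on $\Phi_G$. Then $(\Phi,\Phi_G,\mu)$ occurs in a local model. It occurs in quartic form if and only if (3.2) holds.*

For $\mu$ dominant, (3.2) says $\theta(\mu)\le2$. The leaves in $\mathbb P^{(1,1,2)}$ are thus governed by the level two weights of the affine algebra of $\Phi$. Table 1 lists the outcome for all rank one enhancements of split fibers with simple gauge algebra.

| $G\subset\Phi$ | Matter | Charges $q$ that occur in quartic form |
|---|---|---|
| $SU(n)\subset A_n$ | $\mathbf n_q$ | $k=0$: $0,\pm1,\pm2$; $\ k\ge1$: $\frac kn+\{-2,-1,0,1\}$ |
| $SU(n)\subset D_n$ | $\Lambda^2_q$ | $k=0$: $0,\pm1,\pm2$; $\ k=1$: $\frac2n+\{-2,-1,0,1\}$; $\ k\ge2$: $\frac{2k}n+\{-2,-1,0\}$ |
| $SU(6)\subset E_6$ | $\mathbf{20}_q+\mathbf 1_{2q}$ | $k=0,2$: $0,\pm1$; $\ k=1,3$: $\pm\frac12$ |
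| $SU(7)\subset E_7$ | $\mathbf{35}_q+\overline{\mathbf 7}_{2q}$ | $k=0$: $0,\pm1$; $\ k=1$: $\frac37,-\frac47$; $\ k=2$: $\frac67,-\frac17$; $\ k=3$: $\frac27,-\frac57$ |
| $SU(8)\subset E_8$ | $\mathbf{56}_q+\overline{\mathbf{28}}_{2q}+\mathbf 8_{3q}$ | $k=0$: $0$; $\ k=1$: $\frac38,-\frac58$; $\ k=2$: $-\frac14$; $\ k=3$: $\frac18$; $\ k=4$: $\pm\frac12$ |
| $SO(2n)\subset D_{n+1}$ | $\mathbf{2n}_q$ | $0$: $0,\pm1,\pm2$; $\ v$: $0,\pm1$; $\ s$: $\pm\frac12,\pm\frac32$ |
| $SO(10)\subset E_6$ | $\mathbf{16}_q$ | $0$: $0,\pm1,\pm2$; $\ v$: $\pm\frac12,\pm\frac32$; $\ s$: $\frac34,-\frac14,-\frac54$ |
| $SO(12)\subset E_7$ | $\mathbf{32}_q+\mathbf 1_{2q}$ | $0$ or $s'$: $0,\pm1$; $\ v$ or $s$: $\pm\frac12$ |
| $SO(14)\subset E_8$ | $\mathbf{64}_q+\mathbf{14}_{2q}$ | $0$: $0,\pm1$; $\ v$: $\pm\frac12$; $\ s$: $\frac14,-\frac34$ |
| $E_6\subset E_7$ | $\mathbf{27}_q$ | $0$: $0,\pm1,\pm2$; $\ \mathbf{27}$: $\frac23,-\frac13,-\frac43$ |
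| $E_7\subset E_8$ | $\mathbf{56}_q+\mathbf 1_{2q}$ | $0$: $0,\pm1$; $\ \mathbf{56}$: $\pm\frac12$ |

*Table 1. The label before each colon specifies $\omega$. For $SU(n)$ it is $\omega_k$, with section separation $k\le n/2$. For $SO(2n)$, the labels $0$, $v$, $s$ are the separations $(01)$, $(0|1)$, $(0||1)$. Here $s$ has the chirality of the spinor listed and $s'$ the opposite one. Conjugating $\omega$ reverses the charges.*

For $E_6$ and $E_7$, the algorithm in [1] found $\mathbf{27}_0$, $\mathbf{27}_{2/3}$, $\mathbf{27}_{-1/3}$, $\mathbf{56}_0$ and $\mathbf{56}_{1/2}$. Section 5.3 gives explicit non-canonical forms with $\mathbf{27}_{1}$, $\mathbf{27}_{-4/3}$ and $\mathbf{56}_1$. We do not give a polynomial normal form for each remaining leaf, nor do we claim that each leaf occurs over a compact base.

**Theorem 3.**

*(a) Over $\mathbb P^n$, $n\geq2$, condition (3.2) is equivalent to a global quartic form. No Calabi–Yau Weierstrass model over $\mathbb P^2$ without $(4,6)$ points has gauge algebra $\mathfrak u(1)$ and charged spectrum*
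$$80\times\mathbf 1_1+70\times\mathbf 1_2\qquad\text{or}\qquad 44\times\mathbf 1_1+88\times\mathbf 1_2 .$$

*(b) Over $\mathbb P^1\times\mathbb P^1$ there is a Calabi–Yau Weierstrass model without $(4,6)$ points, with gauge algebra $\mathfrak u(1)$, Mordell–Weil group $\mathbb Z$ and charged spectrum $152\times\mathbf 1_1+22\times\mathbf 1_2$. Its generator has quartic form locally, but not globally.*

## 4 The length of the obstruction

We extend $P$ over the family $\mathcal W$ and show that $V$ remains a vector bundle there. The length of $Z$ is then conserved under deformation, and it can be computed at conifold points. Throughout, we work with germs along the central fiber.

### 4.1 Line bundles on Kodaira fibers

**Lemma 4.1.** *Let $M$ be a line bundle on $\mathcal X$ that is nef of degree $d>0$ on a fiber $E$.*

1. *$H^1(E,M)=0$. Hence $\pi_*M$ is locally free of rank $d$ and commutes with base change near $E$.*
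2. *If $d=1$, the non-zero section of $M|_E$ has a single zero.*
3. *If $d=2$, then $M|_E$ is globally generated.*

*Proof.* A decomposition $E=E_1+E_2$ into non-zero effective divisors has $E_1E_2=-E_1^2\ge2$. Suppose that a non-zero section of a line bundle $M'$ vanishes on a maximal subdivisor $E_1\neq0$. Ramanujam's lemma [14, II.12] gives $E_1E_2\le\deg M'|_{E_2}$.

For $M'=M^{-1}$ this is impossible, and a section with finitely many zeros is excluded by the degree. Since $\omega_E$ is trivial, Serre duality gives 1. Taking $M'=M$ gives 2.

A line bundle is globally generated if its degree on each subcurve is at least twice the arithmetic genus of that subcurve [15, Theorem 1.1]. Proper subcurves of $E$ have genus at most zero, which gives 3. ∎

### 4.2 Extending the section

Let $\Sigma\subset\mathbb D\times T$ be the set of points below singular points of the surfaces $W_h$. It is finite over the union of the hypersurfaces $\alpha=0$, so it has codimension at least two. Away from $\Sigma$, the space $\mathcal X=\mathcal W$ is smooth and has integral fibers. Every vertical divisor on $\mathcal X$ is therefore a pull-back, and is principal.

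Let $M$ be a line bundle of fiber degree one. The sheaf $\pi_*M$ is reflexive of rank one, hence trivial. Its generator vanishes on the closure $\sigma_{\mathcal P}$ of a rational section $\mathcal P$, with no vertical component. By Lemma 4.1, $\mathcal P$ is holomorphic wherever $M$ is nef on the fiber. In particular it is holomorphic away from $\Sigma$.

The fibers are curves, so $R^2\pi_*$ vanishes on coherent sheaves. The exponential sequence then shows that any choice of degrees on $C_0,\dots,C_r$ is attained by a line bundle. Thus *every weight is the class of a section*. By Abel's theorem and the triviality of vertical divisors, classes add under the group law.

Replace $T$ by its product with a disc, so that $\gamma$ becomes an embedding. The spaces $\mathcal X$ and $\mathcal X_\gamma$ have the same $H^2(\mathbb Z)$, that of the central fiber. The map $H^1(\mathcal O_{\mathcal X})\to H^1(\mathcal O_{\mathcal X_\gamma})$ is onto, again because $R^2\pi_*=0$. So $\mathcal O(\sigma_1)$ extends from $\mathcal X_\gamma$ to a line bundle $M$ on $\mathcal X$. The corresponding section $\mathcal P$ has class $\mu$.

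The surface $\sigma_1$ is birational to $\mathbb D\times\gamma$. After shrinking, it meets every fiber other than the central one in a single point, so $M$ is nef on those fibers. Consequently $\mathcal P$ is holomorphic and equal to $P$ along $\mathbb D\times\gamma$, except possibly at the origin.

### 4.3 Local freeness

Let $\mathcal V$ and $\mathcal Z$ be the sheaf and scheme of Lemma 2.1 for $(\mathcal W,\mathcal P)$.

**Lemma 4.2.** *$\mathcal V$ is locally free.*

*Proof.* The translates of the region $\{|\alpha|\le1\text{ for all }\alpha\}$ by the root lattice cover the real Cartan space. So there is an element $\eta$ of the root lattice such that $\mu'=\mu-2\eta$ satisfies (3.2). Choose a section $\mathcal R$ of class $-\eta$, and take the resolution $\mathcal X$ for a chamber in which $\mu'$ is dominant.

The bundle $\mathcal N=\mathcal O(\sigma_{\mathcal R}+\sigma_{\mathcal P+\mathcal R})$ has class $\mu'$. Its degrees are $\alpha_i(\mu')\ge0$ on $C_i$ and $2-\theta(\mu')\ge0$ on $C_0$. By Lemma 4.1, $\pi_*\mathcal N$ is locally free.

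Away from $\Sigma$, the section $\mathcal R$ lies in the smooth locus of the fibers, so translation by $\mathcal R$ is an automorphism of $\mathcal W$. It identifies $\pi_*\mathcal N$ with $\mathcal V$ there. Both sheaves are reflexive, so they are isomorphic. ∎

### 4.4 Reduction to conifolds

The scheme $\mathcal Z$ lies in $\Sigma$ and is the zero scheme of a section of a rank two bundle. If it is not empty, it is Cohen–Macaulay, finite over $T$, and of dimension $\dim T-1$. By the Auslander–Buchsbaum formula, it has a presentation
$$0\to\mathcal O_T^{\,l}\xrightarrow{\ \phi\ }\mathcal O_T^{\,l}\to\mathcal O_{\mathcal Z}\to0.$$
Since $\det\phi$ vanishes only where some root does,
$$\det\phi=\text{unit}\cdot\prod_{\alpha>0}\alpha^{\,n_\alpha}.$$

Along an arc over which $\mathcal Z$ has finite length, that length is the order of $\det\phi$. Apply this to $\gamma$. By section 4.2 and Lemma 2.4, the restriction of $\mathcal Z$ is the pull-back of $Z$ under $t=\tau^N$. It has length $N\operatorname{length}\mathcal O_{Z,p}$. Hence $n_\alpha=0$ on $\Phi_G$, and
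$$\operatorname{length}\mathcal O_{Z,p}=\sum_{\alpha>0,\ \alpha\notin\Phi_G}m_\alpha n_\alpha .$$

To find $n_\alpha$, take an arc transverse to $\alpha=0$ at a general point. The threefold over it has one node, whose exceptional curve has class $\pm\alpha$. The fiber through the node is multiplicative. Indeed, a singular point of $W_h$ on an additive fiber requires $f=g=\partial_zg=0$ for some $z$, and this has codimension two in $T_0$ and in $T$.

By Lemma 2.4, $n_\alpha$ is the length of the obstruction for this conifold, where the section has degree $\pm\alpha(\mu)$ on the exceptional curve. Appendix A shows that this length is $\nu(\alpha(\mu))$. This proves (3.1).

All $m_\alpha$ are positive, so $Z$ misses $p$ exactly when (3.2) holds. In higher dimension $Z$ has pure codimension two, and $V$ is locally free at its general points. By Lemma 2.4, it is therefore detected on general transverse surfaces. If $Z$ is empty, (2.4) splits locally. Proposition 2.3 now completes the proof of Theorem 1. ∎

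## 5 Leaves of the Tate tree

### 5.1 Existence and charges

To prove Theorem 2, start with a Weierstrass surface of type $\Phi$ and form $\mathcal W$. Choose a chamber in which $\mu$ is dominant, and a non-zero section $\mathcal P$ of class $\mu$. For $\mu=0$ we simply take any non-zero holomorphic section that avoids the singular points. Let $\gamma$ lift the line $\tau\varpi\subset\mathfrak h$, where $\varpi$ is a general vector orthogonal to $\Phi_G$.

The roots vanishing on $\gamma$ are exactly those of $\Phi_G$. Since $|\alpha(\mu)|\le1$ on $\Phi_G$, the bundle $\mathcal O(\sigma_{\mathcal P})$ is nef on all non-central fibers over $\gamma$. By Lemma 4.1, $\sigma_{\mathcal P}$ restricts to $\mathcal X_\gamma$ without vertical components. The restricted section therefore has weight $\mu$. The last assertion of Theorem 2 follows from Theorem 1. ∎

The rows of Table 1 are all the ways of deleting one node from an ADE diagram so that the rest is non-empty and connected. By (2.6), an entry occurs exactly when
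$$q+(\lambda,\omega)\in\{-2,\dots,2\}$$
for all weights $\lambda$ of all the representations in the row, with $q$ replaced by $2q$ or $3q$ as indicated. The values of $(\lambda,\omega)$ for $\omega\neq0$ are as follows.

* For $\Lambda^j$ of $SU(n)$ they are $i-jk/n$, with $\max(0,j+k-n)\le i\le\min(j,k)$.
* For $SO(2n)$ they are $0,\pm1$ between two vectors, and $\pm\frac12$ between a vector and a spinor. Between two spinors they are $(n-2i)/4$ with $0\le i\le n$, where $i$ is even for equal chirality and odd otherwise.
* For the $\mathbf{27}$ they are $\frac43,\frac13,-\frac23$.
* For the $\mathbf{56}$ they are $\pm\frac32,\pm\frac12$.

Substituting these values gives the table.

### 5.2 Reading the weight from a quartic

**Lemma 5.1.** *Consider a quartic form with $b_0,c_3$ coprime and $F|_{t=0}$ square-free. Take $\mu$ dominant, and label $C_0$ by $2-\theta(\mu)$ and $C_i$ by $\alpha_i(\mu)$. Then the surface $y^2=F|_{t=0}$ is obtained from the resolution of $W_0$ by contracting the components with label zero. On the other components, $x/w$ has degree equal to the label.*

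*Proof.* By Theorem 1, $\mathcal O(\sigma_0+\sigma_{\mathcal P})$ is nef in this chamber, with the stated degrees. Its direct image is $\mathcal V$, which restricts to the sheaf with basis $x,w$. By Lemma 4.1, these two sections define a morphism from the resolution of $W_0$ to $\mathbb D\times\mathbb P^1$. Its Stein factorization is the normal surface $y^2=F|_{t=0}$. ∎

We use Bourbaki's numbering. For $E_6\subset E_7$ we have $\mu^2=\omega^2+\frac32q^2$, where $\omega^2=0$ or $\frac43$. The weights $\omega_7,\omega_1,\omega_6$ of $E_7$ have squares $\frac32,2,4$.

### 5.3 Non-canonical forms for exceptional fibers

In the canonical forms of [1] for $IV^{*(01)}$ and $III^{*(01)}$, a point of $z=0$ is minimal only if $c_3\ne0$ there. Then $X\neq0$, so $P$ avoids the singular point and $\mu=0$. Any model of these types with $\mu\ne0$ is therefore non-canonical in every presentation.

**$IV^{*(01)}_{nc}$.** Consider
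$$y^2=x^4+w(tx+zw)^3,\qquad I=12z^3,\quad J=-27t^2z^4 .$$
Over $z=0$ the fiber is a split $IV^*$. The quartic there is an irreducible cuspidal curve, so both sections meet the same component. On $t=0$ the type is $III^*$, and the central fiber $y^2=x^4$ has two reduced components. Hence $\mu=\omega_7$, and the matter is $\mathbf{27}_{\pm1}$.

**$III^{*(01)}_{nc}$.** Consider
$$y^2=(t^2x+zw)\left(x^3+w(t^2x+zw)^2\right),\qquad I=3t^2z^3,\quad J=-27z^5 .$$
On $t=0$ the type is $II^*$ and the equation is $y^2=zw(x^3+z^2w^3)$. The central fiber is a double line. It has an $A_1$ point at $w=0$, through which $\sigma_0$ passes. So the double line is the neighbor of $C_0$, and $\mu=\theta$. The matter is $\mathbf{56}_1+\mathbf 1_2$.

**$IV^{*(0|1)}_{nc}$.** All three charges of Table 1 appear in a single form. Put
$$\ell=\epsilon^2x+\rho w,\qquad A=\beta\chi x+\kappa w,\qquad H=\chi^2x^3+wH_2,$$
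and consider
$$y^2=(\beta\epsilon\,\ell^2)^2+2z\,\ell^3A+z^2\ell H+z^3wH_3.\tag{5.1}$$
Here $H_2$ and $H_3$ are binary forms of degrees two and three, and all coefficients are general functions on a base surface. The coefficient of $x^4$ is the square of $b_0=\beta\epsilon^5+z\epsilon\chi$.

Let a star denote evaluation at $(x,w)=(\rho,-\epsilon^2)$. Using $\ell$ as one of the coordinates gives
$$I=z^3\left(12\beta^2\epsilon^2(wH_3)_*-6A_*H_*\right)+O(z^4),\qquad J=-27(\beta\epsilon H_*)^2z^4+O(z^5).$$
The fiber over $z=0$ is a split $IV^*$ with the sections on different components. It enhances to $III^*$ on three loci.

* On $H_*=0$, the central fiber has two reduced components. So $\mu=\omega_7$ and $q=-\frac13$.
* On $\beta=0$, we have $F=2z\kappa\ell^3w+O(z^2)$. The central fiber is a double line, and $\sigma_0$ passes through its $A_1$ point. So $\mu=\omega_1$ and $q=\frac23$.
* On $\epsilon=0$, we have $F=2z\rho^3w^3A+O(z^2)$. Now $\sigma_0$ passes through the triple root, and the $A_1$ curve is the other end of the diagram. So $\mu=\omega_6$ and $q=-\frac43$.

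In each case $\mu^2$ fixes $|q|$, and $q\equiv\frac23\bmod1$ fixes the sign. In the canonical form the multiple root is at $x=0$ and never meets $w=0$, so only the first two cases occur there.

## 6 Global obstructions

If (3.2) holds, then (2.4) is an extension of line bundles, with a class in $H^1(B,L-D)$. By Proposition 2.3, a global quartic form exists exactly when this class vanishes. In that case
$$c_0\in H^0(4L-2D),\qquad c_1\in H^0(3L-D).$$

### 6.1 Projective space

On $\mathbb P^n$ with $n\geq2$, every line bundle has vanishing $H^1$. This proves the first assertion of Theorem 3(a).

For a $\mathfrak u(1)$ model over $\mathbb P^2$, the height of $P$ is $2(3+d)$, where $d=\deg D$. The two spectra in the theorem have $d=7$ and $d=8$, by the anomaly equations [2]. Their charges are at most two, so a realization would have a global quartic form.

Since $12-2d<0$, this form has $c_0=0$. Then $x/w$ has a double zero at a rational point $R$ of the generic fiber, so $P=2R$. All charges are then even, a contradiction. ∎

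### 6.2 A non-split quartic over $\mathbb P^1\times\mathbb P^1$

Let $B=\mathbb P^1\times\mathbb P^1$ and
$$\mathbf P=\{s_0t_0u_0+(s_0t_1+s_1t_0)u_1+s_1t_1u_2=0\}\subset B\times\mathbb P^2 .$$
This is a $\mathbb P^1$-bundle over $B$, with $-K_{\mathbf P}=(1,1,2)$. It has a section $B'$, given by $u=(s_1^2:-s_0s_1:s_0^2)$. A class $(i,j,k)$ restricts to $(i+2k,j)$ on $B'$. Adjunction then gives $[B']=(1,-1,1)$. Let $w$ be the equation of $B'$.

Choose general $\tilde b\in H^0(\mathcal O(1,1,2))$ and $G\in H^0(\mathcal O(1,3,3))$, and define
$$\mathcal Y:\qquad y^2=\tilde b^2+wG .\tag{6.1}$$
The branch divisor lies in $|-2K_{\mathbf P}|$, so the Jacobian $W$ is a Calabi–Yau Weierstrass model.

Locally on $B$, (6.1) is a quartic form with $b=\tilde b|_{B'}$ and $4c_3\equiv G|_{B'}\bmod b$. These have classes $(5,1)$ and $(7,3)$. They are coprime and meet transversally in 22 points. Thus $D=(5,1)$, and all charges are at most two by Theorem 1.

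**Singularities.** By Bertini's theorem, $\mathcal Y$ is smooth away from $w=\tilde b=0$. Along that curve its only singular points are 22 nodes, at $G=0$. Wherever $\mathcal Y$ is smooth along an integral fiber, it is isomorphic to $W$. A fiber fails to be integral only if its quartic is a square.

As $G$ varies, the quartic over a given point runs through the four-dimensional affine space of quartics with leading coefficient $b^2$.

* For $b\ne0$, squares have codimension two in this space, and fourth powers have codimension three.
* For $b=0$, squares have codimension two, and so does the locus $c_3=c_2=0$.

For general $G$, it follows that $W$ is singular over only finitely many points, and that $I\neq0$ at each of them. So there is no non-abelian gauge algebra and no $(4,6)$ point.

The 22 points $b=c_3=0$ carry charge two [2]. At the other singular points $P$ is holomorphic and passes through the singularity, so the charge is one. The height is $h=2(L+D)=(14,6)$. The anomaly equation $\sum q^2=-6K_B\cdot h=240$ [2] then gives 152 hypermultiplets of charge one.

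**Mordell–Weil group.** Regard $G$ as a coordinate $\Gamma$ on the total space of the very ample bundle $\mathcal O(1,3,3)$. This total space is the projective cone over $\mathbf P$ without its vertex. Its double cover $\mathcal Q=\{y^2=\tilde b^2+w\Gamma\}$ is a normal fourfold. Normalizing the cone in the function field of $\mathcal Q$ compactifies $\mathcal Q$ by finitely many points.

The threefold $\mathcal Y$ is the pull-back of a general hyperplane section of the cone. The theorem of Ravindra and Srinivas [16] states that, on a normal projective variety of dimension at least four, a general member of an ample base point free system has the same divisor class group as the variety. So $\mathrm{Cl}(\mathcal Y)=\mathrm{Cl}(\mathcal Q)$.

Away from $w=0$, the fourfold $\mathcal Q$ is a line bundle over $\mathbf P\setminus B'$, with fiber coordinate $y$. Hence $\mathrm{Cl}(\mathcal Y)$ is generated by $\mathrm{Pic}(B)$ and the two divisors $\{w=0,\ y=\pm\tilde b\}$. Restricting to the generic fiber shows that $P$ generates the Mordell–Weil group. It has infinite order, because it has non-zero charges at isolated singularities.

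**No global quartic form.** Such a form would have $c_0\in H^0(\mathcal O(-2,6))=0$. A shift of $\hat x$ would then turn $W$ into
$$\hat y^2=\hat x^3+c_2\hat x^2+c_1c_3\hat x+\tfrac14b^2c_1^2,\qquad c_1\in H^0(\mathcal O(1,5)).\tag{6.2}$$
This is singular along the curve $c_1=0$, whereas $W$ has isolated singularities. Theorem 3(b) follows. ∎

### 6.3 Automatic enhancement

The automatic enhancement conjecture [8] concerns a six-dimensional theory that is contained in a larger one with the same string charge lattice and matching anomaly coefficients. It asserts that if the larger theory is realized in F-theory and cannot be Higgsed to the smaller one, then the smaller one has no F-theory realization.

Equation (6.2) with general coefficients is the usual $\mathfrak{su}(2)\oplus\mathfrak u(1)$ enhancement of the Morrison–Park model. The curve $c_1=0$ is rational, so there is no adjoint matter. The doublets lie at $c_1=c_3^2-b^2c_2=0$, which consists of $(1,5)\cdot(14,6)=76$ points. With the charge $Q$ normalized by $P$, the spectrum is
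$$76\times\mathbf 2_1+22\times\mathbf 1_2+74\times\mathbf 1_0,$$
and the $U(1)$ anomaly coefficient is again $(14,6)$. This contains the spectrum $152\times\mathbf 1_1+22\times\mathbf 1_2+71\times\mathbf 1_0$ of (6.1). In both cases the number of neutral fields is fixed by the gravitational anomaly.

To break $\mathfrak{su}(2)$, a doublet must acquire an expectation value. An unbroken $U(1)$ is then generated by $Q\pm2T_3$, under which all charged fields have the same absolute charge. So the larger theory cannot be Higgsed to the spectrum of (6.1). That spectrum is nevertheless realized, and the conjecture fails as stated. Its prediction for the two spectra over $\mathbb P^2$ is correct, by Theorem 3(a).

## A The obstruction at a conifold point

Suppose that $W$ has a single node, on a multiplicative fiber. Near this fiber, $W$ is the Tate curve $\mathbb C^*/\mathsf q^{\mathbb Z}$ [17, Chapter V] for a holomorphic function $\mathsf q$ on the base. Its singularity is $x_1x_2=\mathsf q$. So $\mathsf q=t_1t_2$ in suitable coordinates.

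**The section.** Away from the origin, $P$ lies in the smooth locus of the fibers. Locally it is given by a nowhere vanishing parameter $u$, unique up to powers of $\mathsf q$. The parameter is single-valued around each branch of $\mathsf q=0$, and these two loops generate the fundamental group of the complement. So $u$ is a unit times a monomial. After multiplying by a power of $\mathsf q$ and possibly exchanging $t_1$ and $t_2$,
$$u=c\,t_1^m,\qquad c\text{ a unit},\quad m\ge0 .$$

The degree of the section on the exceptional curve is additive in $u$, and it vanishes for units. It equals $\pm1$ for $u=t_1$, which is a holomorphic section through the node. The degree of $P$ is therefore $\pm m$. If $m=0$, then $P$ is holomorphic and $Z$ is empty. Assume from now on that $m\ge1$.

**A basis of $V$.** Let
$$\vartheta(v)=\sum_n(-1)^n\mathsf q^{n(n-1)/2}v^n,\qquad \Theta(v)=\vartheta(v)\vartheta(v/u).$$
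The functions with at most simple poles on $\sigma_0$ and $\sigma_1$ are the ratios $\Psi/\Theta$ with $\Psi(\mathsf qv)=uv^{-2}\Psi(v)$. This equation has one even and one odd solution, $\Psi_0$ and $\Psi_1$. Normalize them so that the coefficients of $v^0$ and $v^1$, respectively, are one. Comparing coefficients gives
$$\Theta=A_0\Psi_0-A_1\Psi_1,\qquad A_0=\sum_n\mathsf q^{n^2}u^{-n},\qquad A_1=\sum_n\mathsf q^{n(n-1)}u^{-n}.$$

Put $e_i=A_i\Psi_i/\Theta$, so that $w=e_0-e_1$. Let $A_i^\circ$ be $A_i$ divided by a monomial, so that it is holomorphic and divisible by neither $t_1$ nor $t_2$. We claim that $e_0/A_0^\circ$ and $e_1/A_1^\circ$ form a basis of $V$.

It suffices to check this in codimension one. Away from $\mathsf q=0$ it holds because the $\Psi_i$ are a basis on each fiber. At a general point of $t_2=0$,
$$\Theta\to 1-(1+u^{-1})v+u^{-1}v^2,$$
with $u$ non-constant along the divisor. So $e_0$ and $e_1$ are regular and independent along the fiber, while the $A_i^\circ$ are units. At a general point of $t_1=0$, replace $u$ by $u/\mathsf q^m$. This multiplies $\Theta$ by a monomial in $v$ and at most exchanges $e_0$ and $-e_1$, so the same argument applies.

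Therefore $Z=\{A_0^\circ=A_1^\circ=0\}$.

**The intersection number.** Up to an overall shift, the terms of $A_0$ and $A_1$ have exponents
$$\left(\tfrac14(j-m)^2,\ \tfrac14j^2\right)$$
in $(t_1,t_2)$, and their coefficients are units. Here $j$ is even for $A_0$ and odd for $A_1$. The points lie on a parabola.

The compact edges of the two Newton polygons join $j=i-1$ to $j=i+1$, for $0<i<m$. They belong to $A_0$ for odd $i$ and to $A_1$ for even $i$. The $i$-th edge has width $m-i$ and height $i$, so no two edges are parallel.

By the Newton–Puiseux theorem, two edges $i<i'$ from different polygons contribute
$$\min\{i(m-i'),\ i'(m-i)\}=i(m-i')$$
to the intersection number. Summing first at fixed $i'-i$ gives
$$\operatorname{length}\mathcal O_Z=\sum_{\substack{0<i<i'<m\\ i'-i\text{ odd}}}i(m-i')=\binom m3+\binom{m-2}3+\binom{m-4}3+\cdots,$$
where the series stops when the upper entry drops below three. Finally, $\nu(m)-\nu(m-2)=\binom m3$ and $\nu(0)=\nu(1)=0$. The length is therefore $\nu(m)$. ∎
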